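\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Cs}{\C^{\times}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Omin}{\overline{O}_{\min}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\free}{\mathrm{free}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Smoothings of isolated symplectic fourfold singularities with symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
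Namikawa proved that a projective symplectic variety is smoothable exactly when it has a symplectic resolution, and asked whether this remains true locally. We show that it does for isolated singularities of dimension four that carry a Hamiltonian $\Cs$-action, or a $\Cs$-action giving the symplectic form weight one. The only smoothable singularity of this kind is the minimal nilpotent orbit closure of $\mathfrak{sl}_3$. Without the symmetry assumption, we show that any other smoothable example would produce a $3$-Sasakian rational homology sphere of a very special kind.
\end{abstract}
\maketitle

\section{Introduction}

One can try to remove a symplectic singularity \cite{Be} either by resolving it or by deforming it. For projective symplectic varieties the two are equivalent: by \cite[Corollary 2]{Na2} and \cite{BCHM}, a flat smoothing exists if and only if a symplectic resolution does. In \cite[Remark 2(2)]{Na2}, Namikawa asked whether his results hold in the local setting. He later proved the local statement for \emph{Poisson} deformations of cones \cite{Na3}. A flat deformation of a germ need not be Poisson, however, and the Hodge theory that extends the symplectic form in the compact case is not available.

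We study the problem for isolated singularities of dimension four. These are exactly the terminal symplectic fourfold singularities \cite{Na1}. Throughout, a \emph{singularity} is a singular analytic germ, and $\Q$-factoriality refers to the analytic local ring. A singularity $S$ is \emph{smoothable} if it is the central fibre of a flat map of germs $(\mathcal{S},0)\to(\C,0)$ whose other fibres are smooth. The basic example is
$$
\Omin=\{M\in\mathfrak{sl}_3 \mid \operatorname{rk}M\le 1\},
$$
which is resolved by $T^*\PP^2$ and smoothed by varying the trace of $M$. We consider the following condition.
\begin{itemize}
\item[$(*)$] The group $\Cs$ acts faithfully on the completed local ring of $S$, with weight $0$ or $2$ on the fibre of the canonical sheaf at the singular point.
\end{itemize}
It holds if a non-trivial $\Cs$-action preserves the symplectic form, or if some $\Cs$-action gives the form weight one. For instance, it holds for the cones over the toric $3$-Sasakian manifolds of \cite{BGMR} and for the dihedral singularities of \cite{BBFJLS}. Our main result is:

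\begin{theorem}\label{t:main}
Let $S$ be an isolated symplectic singularity of dimension four satisfying $(*)$. The following are equivalent.
\begin{enumerate}
\item $S$ is smoothable.
\item $S$ admits a projective symplectic resolution.
\item $S\simeq(\Omin,0)$.
\end{enumerate}
\end{theorem}

This falls short of the whole four-dimensional problem in two ways: we do not treat non-isolated singularities, and we have not been able to remove $(*)$. We know of no isolated symplectic fourfold singularity that violates $(*)$. Without it we prove:

\begin{theorem}\label{t:general}
Suppose that some isolated symplectic singularity of dimension four, other than $\Omin$, is smoothable. Then there is a smoothable one whose link is a $3$-Sasakian rational homology sphere with finite automorphism group, on which $\Sp(1)$ has a free orbit.
\end{theorem}

By a recent theorem of Odaka \cite{Od}, building on \cite{NO,XZ2}, $S$ is a hyperk\"ahler cone. Its space $T^1$ of first order deformations is therefore graded, with the symplectic form in degree $2$. When $S$ is $\Q$-factorial, a smoothing can exist only if $T^1_{-1}\ne0$. This space does not always vanish, and the main step is to find out when it does not.

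\begin{theorem}\label{t:factorial}
Let $S$ be a $\Q$-factorial isolated symplectic singularity of dimension four satisfying $(*)$. Either $T^1$ vanishes in all negative degrees, or $S$ is dihedral of some odd order $d\ge5$ (Definition \ref{d:dihedral}). In neither case is $S$ smoothable.
\end{theorem}

\subsection{} The closest earlier results that we know are Schlessinger's rigidity theorem for quotient singularities \cite{Sc} and the work of Campana and Flenner \cite[\S5]{CF}. The latter shows that an isolated symplectic singularity of dimension at least four with smooth projectivized tangent cone is rigid, unless it is a minimal orbit closure of type A. Deformations of toric $3$-Sasakian $7$-manifolds as Sasaki--Einstein manifolds were found by van Coevering \cite{vC}. Our use of vanishing and index theorems on the twistor space follows a method of Salamon \cite{Sa}. Isolated singular points of a crepant partial resolution serve as obstructions to symplectic resolutions in \cite{BS}, and we use this device for smoothings. The argument with rational curves in Proposition \ref{p:reduce} is adapted from \cite{Wi,WW}.

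\subsection{} Section two collects facts on hyperk\"ahler cones. In section three we express $\dim T^1_{-1}$ as the Euler characteristic of the locus of free orbits. Section four describes the deformations of the dihedral singularities. In section five we show, from the fixed points of a circle action, that no other singularity needs to be considered. Section six removes the $\Q$-factoriality assumption and proves the theorems. Section seven lists the remaining questions.

\section{Symplectic singularities and hyperk\"ahler cones}

\subsection{} By \cite[Corollary 1.3]{Od}, every symplectic singularity is analytically isomorphic to the vertex of an affine cone whose smooth locus is a hyperk\"ahler cone. From now on $S=\operatorname{Spec}A$ is such a cone, of dimension four, with an isolated singularity. Then $U=S\setminus\{0\}$ is the cone over a compact $3$-Sasakian manifold $\Sigma$. We use the following standard facts; see \cite[Chapter 13]{BG}.

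The group $\Sp(1)$ acts on $\Sigma$ with finite stabilizers. Its subgroup $U(1)$ defines a grading $A=\bigoplus_{k\ge0}A_k$ in which the holomorphic symplectic form $\omega$ has degree $2$. The element $j\in\Sp(1)$ acts antiholomorphically on $U$ and inverts $U(1)$. The Lie algebra $(A_2,\{-,-\})$ is the complexified Lie algebra of the compact group of $3$-Sasakian automorphisms, so it is reductive. These automorphisms commute with $\Sp(1)$.

The ring $A$ is Gorenstein with rational singularities, so $H^1(U,\OO)=H^2(U,\OO)=0$. For an isolated rational singularity, the analytic class group is the second integral cohomology of the link \cite{Fl}. Hence $S$ is $\Q$-factorial if and only if $H^2(\Sigma,\Q)=0$.

\subsection{} If $U$ is flat, then $S=\C^4/\Gamma$ is $\Q$-factorial and $T^1=0$ by \cite{Sc}. \emph{In sections two to five we assume that $U$ is not flat.} It is then locally irreducible \cite{Ga}, so its holonomy is $\Sp(2)$. A holomorphic $p$-form of degree $p$ is parallel, by Bochner's argument \cite[Theorem 1.1]{Od}. Therefore
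\begin{equation}\label{e:bochner}
H^0(U,\Omega^1)_1=0,\qquad A_1=0,\qquad H^0(U,\Omega^2)_2=\C\omega .
\end{equation}

\begin{lemma}\label{l:star}
Condition $(*)$ holds if and only if $A_2\neq0$ or $-1\in\Cs$ acts trivially on $A$. In that case the action in $(*)$ can be chosen to be an algebraic action on the cone.
\end{lemma}

\begin{proof}
If $A_2\ne0$, complexify a circle of $3$-Sasakian automorphisms. If $-1$ acts trivially, use the grading action of $\Cs/\{\pm1\}$.

Conversely, assume $(*)$ and $A_2=0$. The automorphism group of the completed local ring is an inverse limit of algebraic groups with unipotent transition kernels, so its maximal tori are conjugate. We may thus assume that the given action commutes with the grading. Its generator corresponds under $\omega$ to a $1$-form $\gamma$ of degree $2$. By \eqref{e:bochner}, $d\gamma\in\C\omega$. So $\gamma$ is a multiple of the contraction of $\omega$ with the Euler field, plus an element of $dA_2=0$. The given $\Cs$ is therefore the image of the grading torus. Since $\omega^2$ has degree $4$, its weight cannot be $0$, and it is $2$ only if $-1$ acts trivially.
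\end{proof}

\section{Deformations of negative degree}

\subsection{} Let $Z=[U/\Cs]$ be the twistor space, a projective orbifold of dimension three with $K_Z=\OO(-4)$. The sheaf $\Omega^p_U$ descends to a bundle $E^p$ on $Z$. We have $H^q(U,\Omega^p)_k=H^q(Z,E^p(k))$ and exact sequences
\begin{equation}\label{e:euler}
0\to\Omega^p_Z\to E^p\to\Omega^{p-1}_Z\to0 .
\end{equation}
The forms $\omega$ and $\omega^2$ identify the descent of the tangent sheaf $\Theta_U$ with $E^1(2)$ and with $E^3(4)$. Since $A$ has depth four, $S$ and $U$ have the same infinitesimal deformations \cite{Sc}. In particular
$$
T^1_k=H^1(U,\Theta)_k=H^1(Z,E^1(k+2)).
$$

\begin{lemma}\label{l:vanish}
We have $T^1_k=0$ for $k\le-3$ and $T^1_{-2}\simeq H^2(\Sigma,\C)$. Moreover $H^q(Z,E^1(k))=0$ for $q\ge2$ and $k\ge0$. If $S$ is $\Q$-factorial, then $Z$ has the Betti numbers of $\PP^3$ and $\Sigma$ is a rational homology sphere.
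\end{lemma}

\begin{proof}
By Akizuki--Nakano vanishing for orbifolds, $H^q(Z,\Omega^p(k))=0$ when $k<0$ and $p+q<3$, and also when $k>0$ and $p+q>3$. With \eqref{e:euler}, this gives $H^1(E^1(k))=0$ for $k<0$. It also gives $H^q(E^1(k))=H^q(E^3(k+2))=0$ for $q\ge2$ and $k\ge0$.

Since $Z$ is Fano, $H^q(\OO_Z)=0$ for $q>0$. The cohomology sequence of \eqref{e:euler} for $p=1$ then shows that
$$
H^1(E^1)=H^2(Z,\C)/\C\,c_1(\OO(1))=H^2(\Sigma,\C)\quad\text{and}\quad H^2(\Omega^1_Z)=0.
$$
So $Z$ has no odd cohomology, and the last claim follows from the Gysin sequence.
\end{proof}

Let $Z^{\free}\subset Z$ be the open set of points with trivial stabilizer.

\begin{proposition}\label{p:count}
$\dim T^1_{-1}$ equals the topological Euler characteristic $\chi(Z^{\free})$.
\end{proposition}

\begin{proof}
Put $e_p=\chi(Z,\Omega^p(1))$, and apply Kawasaki's Riemann--Roch theorem \cite{Kk} to $\sum(-1)^p\Omega^p(1)$. On the sector of a local automorphism $\gamma$, the character of $\sum(-1)^p\Omega^p$ cancels the normal contribution and leaves the Euler class. So the sector contributes its orbifold Euler characteristic, multiplied by the trace of $\gamma$ on $\OO(1)$. Each stabilizer acts faithfully on the fibre of $\OO(1)$, so the average of these traces is $1$ at free points and $0$ elsewhere. Thus
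$$
e_0-e_1+e_2-e_3=\chi(Z^{\free}).
$$

By Kodaira vanishing, $e_0=\dim A_1=0$ and $e_3=\chi(\OO(-3))=0$. Serre duality gives $\chi(E^3(1))=-\chi(E^1(-1))$, while $E^3(1)\simeq E^1(-1)$. Hence $e_2+e_3=\chi(E^3(1))=0$. Finally, $e_0+e_1=\chi(E^1(1))=-\dim T^1_{-1}$ by \eqref{e:bochner} and Lemma \ref{l:vanish}.
\end{proof}

\begin{proposition}\label{p:nonneg}
If $T^1_k=0$ for all $k<0$, then $S$ is not smoothable.
\end{proposition}

\begin{proof}
Write $A=\C[x_1,\dots,x_N]/(f_1,\dots,f_M)$ with homogeneous $f_i$ and $\deg x_i\ge2$. The semiuniversal deformation can be chosen $\Cs$-equivariant \cite{Pi}, and by hypothesis its parameters have degree $\le0$. So in any deformation over $\C[[t]]$ we may assume that the equations, and the relations among them, are perturbed only by terms of equal or higher degree in $x$.

Then $x=0$ is a section. Its weighted blow-up, taken as a stack, is a flat deformation of the total space of $\OO_Z(-1)$. On the generic fibre, the exceptional divisor $Z'$ is a deformation of $Z$, with normal bundle $\OO(-1)$. Since $K_Z=\OO(-4)$, adjunction shows that a generator of the canonical sheaf vanishes to order exactly $3$ along $Z'$.

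Suppose that the generic fibre is regular at the section, with parameters $y_1,\dots,y_4$. Each $y_i$ vanishes to order at least $2$ along $Z'$. So the generator $dy_1\wedge\dots\wedge dy_4$ vanishes to order at least $7$, a contradiction.
\end{proof}

\section{The dihedral singularities}\label{s:dihedral}

\subsection{} Fix $d=2m+1\ge5$ and put $N=d(d-1)$. Let $V$ be the space of linear forms in $X,Y$. We consider binary forms
$$
\rho=\rho_0X^2+2\rho_1XY+\rho_2Y^2,\qquad b=\sum_{i=0}^d\binom{d}{i}b_iX^{d-i}Y^i,\qquad \ell\in V .
$$
The raising operator $e\in\mathfrak{sl}_2$ acts by $\rho_i\mapsto i\rho_{i-1}$, $b_i\mapsto ib_{i-1}$, $X\mapsto-Y$ and $Y\mapsto0$. For a binary form $f$, put
\begin{gather*}
\Hess f=f_{XX}f_{YY}-f_{XY}^2,\qquad J_\rho f=f_X\rho_Y-f_Y\rho_X,\\
D_\rho f=-\tfrac12\left(f_{XX}\rho_{YY}-2f_{XY}\rho_{XY}+f_{YY}\rho_{XX}\right).
\end{gather*}
Let $\mathcal{U}$ be the scheme of triples $(\rho,b,\ell)$ with $b\ne0$ and
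\begin{align}
D_\rho b&=m(m+1)\rho^{m-1}J_\rho\ell,\label{e:R}\\
\Hess b&=N^2\rho^{d-2}+2m^2\rho^{m-2}\left(md\,b\,J_\rho\ell-\ell\,J_\rho b\right)-m^2(d^2-1)\rho^{d-3}\ell^2 .\label{e:H}
\end{align}
The leading coefficients of the left hand sides are
$$
-N(b_0\rho_2-2b_1\rho_1+b_2\rho_0)\quad\text{and}\quad N^2(b_0b_2-b_1^2).
$$

\begin{lemma}\label{l:chart}
The functions $b_0,b_1,\rho_0,\rho_1,\ell$ identify the chart $\{b_0\ne0\}$ of $\mathcal{U}$ with $\Cs\times\C^3\times V$. In particular $\mathcal{U}\to V$ is smooth.
\end{lemma}

\begin{proof}
On this chart, the leading coefficient of \eqref{e:H} determines $b_2$, and that of \eqref{e:R} then determines $\rho_2$. For $1\le i\le d-2$, the coefficient of $X^{2d-4-i}Y^i$ in \eqref{e:H} determines $b_{i+2}$ from $\rho,\ell,b_0,\dots,b_{i+1}$. So the chart is a closed subscheme of $\Cs\times\C^3\times V$. Its $\SL_2$-translates cover $\mathcal{U}$, so it is enough to find a six-dimensional set of solutions.

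Let $\rho=uv$ with $u,v\in V$ and $\delta=u_Xv_Y-u_Yv_X\neq0$. In the coordinates $u,v$ we have
$$
J_\rho f=\delta(uf_u-vf_v),\qquad D_\rho f=\delta^2f_{uv},\qquad \Hess f=\delta^2(f_{uu}f_{vv}-f_{uv}^2).
$$
Write $\ell=\alpha u+\alpha'v$, put $\lambda=\alpha u-\alpha'v$, and take
$$
b=\delta^{-1}\left(cu^d+c'v^d+\rho^m\lambda\right),\qquad c,c'\in\C .
$$
Then $J_\rho\ell=\delta\lambda$ and \eqref{e:R} holds. Moreover $J_\rho b=d(cu^d-c'v^d)+\rho^m\ell$, and
$$
\Hess b=N^2cc'\rho^{d-2}+Nm\rho^{m-2}\left(m\lambda(cu^d+c'v^d)-\ell(cu^d-c'v^d)\right)-m^2\rho^{d-3}(\ell^2+d\lambda^2).
$$
Express $cu^d\pm c'v^d$ through $b$ and $J_\rho b$, and use $\lambda^2=\ell^2-4\alpha\alpha'\rho$. One finds that \eqref{e:H} holds exactly when $cc'+\alpha\alpha'=1$. This gives a curve of solutions $b$ for each general pair $(\rho,\ell)$.
\end{proof}

Let $\mathcal{U}_0$ be the fibre over $\ell=0$. Up to rescaling, its equations are those satisfied by the generators of the singularity $\mathcal{Y}(d)$ of \cite{BBFJLS}, which arises from the dihedral group of order $2d$.

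\begin{definition}\label{d:dihedral}
The cone $S$ is \emph{dihedral of order $d$} if $U\simeq\mathcal{U}_0$, with $\deg\rho_i=2$ and $\deg b_i=d-2$, in such a way that the Hamiltonian fields of the $\rho_i$ span the action of $\mathfrak{sl}_2$.
\end{definition}

\subsection{} Assume that $S$ is dihedral. Let $L\subset S^dV$ be the cone of $d$-th powers of linear forms. It is normal, and it has embedding dimension $d+1$ at its vertex. Put $L^\circ=L\setminus\{0\}$. The right hand sides of \eqref{e:R} and \eqref{e:H} vanish when $\rho=0$, so
\begin{equation}\label{e:L}
\{\rho=0\}\times L^\circ\times V\subset\mathcal{U}.
\end{equation}

\begin{lemma}\label{l:generate}
The $A$-module $T^1$ is generated by the Kodaira--Spencer classes of $\mathcal{U}\to V$ at $\ell=0$.
\end{lemma}

\begin{proof}
On the chart $b_0\ne0$ of $U$ we use the coordinates $b_0$, $s=b_1/b_0$, $\rho_0$ and $\zeta=\rho_1-s\rho_0$. Then $e=\partial_s$, and the equations give
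$$
\rho=\rho_0(X+sY)^2+2\zeta(X+sY)Y-b_0^{-2}\rho_0^{d-1}Y^2 .
$$
Let $\mathcal{C}$ be the cokernel of $d\rho:\Theta_U\to\OO_U\otimes S^2V$. Differentiating the formula for $\rho$ shows that, on the chart, $\mathcal{C}\simeq\OO/(\zeta,\rho_0^{d-1})$, generated by the class $[Y^2]$.

The kernel of $d\rho$ is reflexive of rank one. It contains the Hamiltonian field of the invariant $\rho_1^2-\rho_0\rho_2=\zeta^2+b_0^{-2}\rho_0^d$, which vanishes only in codimension two. So the kernel is $\OO_U$. Since $H^1(U,\OO)=H^2(U,\OO)=0$, we obtain
\begin{equation}\label{e:T1}
T^1\simeq\operatorname{coker}\left(A\otimes S^2V\to H^0(U,\mathcal{C})\right).
\end{equation}

If $\rho$ is lifted to a first order deformation of $U$, then its variations in local trivializations define a section of $\mathcal{C}$. Up to sign, this section represents the deformation in \eqref{e:T1}. Take $\ell=\epsilon Y$ with $\epsilon^2=0$, and use the trivialization of Lemma \ref{l:chart}. Along $s=0$, the leading coefficients of \eqref{e:H} and \eqref{e:R} give
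$$
b_2=b_0^{-1}\rho_0^{d-2}-\tfrac md\,\epsilon\rho_0^{m-1},\qquad b_0\rho_2+b_2\rho_0=\tfrac{m+1}{d}\,\epsilon\rho_0^m .
$$
So $\rho_2$ varies by $\epsilon b_0^{-1}\rho_0^m$. By $e$-invariance, the resulting global section of $\mathcal{C}$ equals $\eta=b_0^{-1}\rho_0^m[Y^2]$ on the whole chart.

Let $I$ be the ideal of $L^\circ$ in $U$; on the chart it is $(\rho_0,\zeta)$. The non-zero quotients $\mathcal{C}_i=I^i\mathcal{C}/I^{i+1}\mathcal{C}$ are those with $0\le i\le d-2$. They are $\SL_2$-equivariant line bundles on $L^\circ$. A highest weight vector in $H^0(\mathcal{C}_i)$ is $e$-invariant, so on the chart it is a multiple of some $b_0^k\rho_0^i[Y^2]$. Its weight $kd+2i+2$ is non-negative. Hence either $k\ge0$, or $k=-1$ and $i\ge m$. In the first case it is the leading term of a section coming from $A\otimes S^2V$. In the second it is the leading term of $\rho_0^{i-m}\eta$.

Thus the $\SL_2$-stable $A$-submodule generated by $\eta$ and by the image of $A\otimes S^2V$ has associated graded module $\bigoplus_iH^0(\mathcal{C}_i)$. It is therefore all of $H^0(U,\mathcal{C})$. The Kodaira--Spencer map is $\SL_2$-equivariant, so the lemma follows.
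\end{proof}

\begin{proposition}\label{p:dihedral}
A dihedral singularity of odd order $d\ge5$ is not smoothable.
\end{proposition}

\begin{proof}
Let $\ell_0,\ell_1$ be coordinates on $V$. The deformation $\mathcal{U}$ of $U$ extends to a flat formal deformation $\mathcal{W}$ of $S$ over $\C[[\ell_0,\ell_1]]$. By \eqref{e:L} and the normality of $L$, there is a restriction map $\OO(\mathcal{W})\to\C[L][[\ell_0,\ell_1]]$. It is surjective, because the $b_i$ generate $\C[L]$.

For $\varphi_0,\varphi_1\in t\,\OO(\mathcal{W})[[t]]$, the equations $\ell_i=\varphi_i$ define a flat deformation of $S$ over $\C[[t]]$. Adding $t^n\psi_i$ to $\varphi_i$ changes this deformation at order $n$ by the class $\psi_0\kappa_0+\psi_1\kappa_1$, where $\kappa_i$ is the Kodaira--Spencer class of $\partial/\partial\ell_i$. By Lemma \ref{l:generate} and induction on $n$, every deformation $\mathcal{S}$ of $S$ over $\C[[t]]$ is obtained in this way.

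In $\C[L][[\ell_0,\ell_1,t]]$ the equations $\ell_i=\varphi_i$ can be solved for $\ell_0$ and $\ell_1$. So $\OO(\mathcal{S})$ surjects onto $\C[L][[t]]$. At the vertex of $L$, the generic fibre of $\mathcal{S}$ then has embedding dimension at least $d+1>4$, and it is singular.
\end{proof}

\section{The action of a circle on $Z$}

The goal of this section is the following result.

\begin{theorem}\label{t:circle}
If $S$ is $\Q$-factorial, $A_2\ne0$ and $T^1_{-1}\neq0$, then $S$ is dihedral of some odd order $d\ge5$.
\end{theorem}

We assume these hypotheses for the whole section.

\subsection{} Let $T\simeq\Cs$ be the complexification of a circle of $3$-Sasakian automorphisms, with moment map $\mu\in A_2$. Then $A$ is bigraded by the degree $k$ and the $T$-weight $w$. For $h\in\Q$, let $\sigma_h$ be the rational cocharacter of $\Cs\times T$ that acts on the $(k,w)$-component with weight $kh-w$.

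A point $z\in Z$ is fixed by $T$ exactly when the orbit above it is fixed pointwise by some $\sigma_h$, and we then write $h=h(z)$. The form $\omega$ has $\sigma_h$-weight $2h$. So local coordinates on $U$ at this orbit have $\sigma_h$-weights
$$
0,\quad 2h,\quad a,\quad a',\qquad\text{with } a+a'=2h .
$$
Let $\nu(z)$ be the number of negative weights. The map $j$ preserves stabilizers, and it changes the signs of $h$, $a$ and $a'$.

\begin{lemma}\label{l:fixed}
The fixed locus $Z^T$ is one of the following.
\begin{enumerate}
\item[(a)] Four points $z_0,z_1,jz_1,jz_0$, with $h_0=h(z_0)>h_1=h(z_1)>0$ and $\nu(z_i)=i$.
\item[(b)] Two rational curves $Z_0$ and $jZ_0$, with $h_0=h(Z_0)>0$ and $\nu(Z_0)=0$. We put $h_1=-h_0$.
\item[(c)] Two points $z_0,jz_0$ and a rational curve $Z_1$, with $h_0=h(z_0)>0$, $\nu(z_0)=0$, $h_1=h(Z_1)=0$ and $\nu(Z_1)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
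A component with $h>0$ is a point with $\nu\le1$ or a curve with $\nu=0$. A component with $h=0$ is a curve with $\nu=1$. A component with $h<0$ has $\nu\ge2$. By the Bia\l ynicki-Birula decomposition, the Poincar\'e polynomial of $Z$ is the sum of those of the components, shifted by $2\nu$. Lemma \ref{l:vanish} and the symmetry $j$ leave only the three cases listed. The component with $\nu=0$ is the one on which $h$ is maximal.
\end{proof}

For $x\in U$, let $h$ be the largest ratio $w/k$ among bihomogeneous functions that do not vanish at $x$. Then $\sigma_h$ contracts $x$ to a point above $Z^T$. This divides $U$ into cells, and the cell of a component has codimension $\nu$. Let $U_0$ be the open cell.

\begin{lemma}\label{l:extend}
A regular function $f$ on $U_0$ of degree $k$ and weight $w\ge kh_1$ lies in $A$.
\end{lemma}

\begin{proof}
The only possible pole is along the cell with $\nu=1$, which belongs to $z_1$ or $Z_1$. At a point above that component, this cell is defined by a local coordinate $y$ of negative $\sigma_{h_1}$-weight, and the other coordinates have non-negative weight. The function $f$ has $\sigma_{h_1}$-weight $kh_1-w\le0$. If it had a pole of order $p\ge1$, then $y^pf$ would have negative weight and would be non-zero modulo $y$. This is impossible.
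\end{proof}

In cases (a) and (c), let $\bmu_n$ be the stabilizer of $z_0$. The open cell can be linearized:
\begin{equation}\label{e:U0}
\OO(U_0)=\C[B^{\pm1},x,y,\mu B^{-2}]^{\bmu_n}.
\end{equation}
Here $B$ has degree $1$ and weight $h_0$, and $\bmu_n$ acts diagonally. The functions $x,y$ have degree $0$ and weights $-a_0,-a_0'$, where $a_0,a_0'>0$ and $a_0+a_0'=2h_0$. We may take $\mu B^{-2}$ as the last coordinate because $\mu$ vanishes on the orbit above $z_0$ while $d\mu$ does not. Since $\omega$ pairs the directions $x$ and $y$, the monomial $B^2xy$ is $\bmu_n$-invariant.

\subsection{The free fixed points}

\begin{lemma}\label{l:free}
We are in case (a), and $z_1$ has trivial stabilizer.
\end{lemma}

\begin{proof}
By Proposition \ref{p:count}, $\chi(Z^{\free}\cap Z^T)=\chi(Z^{\free})>0$. So some component $F$ of $Z^T$, which we may take with $h\ge0$, is a free point or a rational curve with at most one non-free point. In either case the ample bundle $\OO(1)$ has a non-zero section $g$ on $F$. We show that $A_1\neq0$ unless $F=\{z_1\}$. This contradicts \eqref{e:bochner}.

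If $\nu(F)=0$, pull $g$ back along the contraction of $U_0$. The result has degree $1$ and weight $h_0$, so it lies in $A$ by Lemma \ref{l:extend}.

Now suppose $F=Z_1$ in case (c). Its preimage $\tilde F\subset U$ is a smooth surface fixed by $T$, and $\mu$ vanishes on it. Let $W'\to\tilde F$ be the line bundle of points that $T$ contracts to $\tilde F$ and on which all functions of negative weight vanish. Then $W'\setminus\tilde F$ lies in $W=U_0\cap\{\mu=0\}$. It is dense there, since $W$ is a smooth irreducible threefold by \eqref{e:U0}. So $g$ pulls back to a rational function on $W$ of degree $1$ and weight $0$.

The ring $\OO(\tilde F)$ is finite over the image of $A$, which is also the image of $A^T$. Invariant functions are constant on the fibres of $W'\to\tilde F$. Hence the pullback of $g$ is integral over $A^T$, and so it is regular on $W$. Extend it to $U_0$ using the coordinates \eqref{e:U0}. By Lemma \ref{l:extend} it lies in $A$.
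\end{proof}

\begin{lemma}\label{l:weights}
The integer $n$ is odd and at least $3$. Put $d=n+2$, and rescale the weights so that $h_1=1$. Then, after possibly exchanging $x$ and $y$,
$$
\OO(U_0)=\C[b_0^{\pm1},\rho_0,\mu,y],\qquad b_0=B^n,\quad \rho_0=B^2x,
$$
where $b_0,\rho_0,\mu,y$ have bidegrees $(n,d)$, $(2,2)$, $(2,0)$, $(0,-2)$. The functions $b_0$, $\rho_0$ and $b_0y$ lie in $A$. At $z_1$, the function $b_0$ vanishes, while $\rho_0$ and $b_0y$ do not.
\end{lemma}

\begin{proof}
Let $a_1>0>a_1'$ be the weights at $z_1$, so that $a_1+a_1'=2h_1$. Localizing the equivariant integral $\int_Zc_1(\OO(1))=0$ at the four fixed points gives
\begin{equation}\label{e:localize}
a_1|a_1'|=na_0a_0' .
\end{equation}

Let $C\subset Z$ be the closure of the $T$-orbit that leaves $z_1$ in the direction of weight $a_1'$. It ends at $z_0$, and its points other than $z_0$ are free. The function $\mu$ vanishes on $C$, since its $\sigma_{h_1}$-weight is positive. Choose a branch $\tilde C$ of the preimage of $C\setminus\{z_1\}$ in the $(x,y)$-plane. Let $\tau$ be a homogeneous coordinate on its normalization, of weight $-u$.

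The stabilizer $\bmu_{n'}\subset\bmu_n$ of $\tilde C$ acts faithfully on $\tau$. So $\tau^{-n'}$ is a coordinate on $C$ at $z_1$, and $|a_1'|=n'u$. The bundle $\OO(1)$ has a generator of weight $h_1$ on $C\setminus\{z_0\}$. On $\tilde C$ it becomes a $\bmu_{n'}$-invariant monomial $B\tau^c$. Here $cu=h_0-h_1$, so $c\ge1$.

We first record an excluded case. Suppose that $n'=n$ and that $x$ or $y$, say $x$, restricts to $\tau$. Then $Bx^c$ is a function on $U_0$ of degree $1$ and weight $h_1$. This is impossible by Lemma \ref{l:extend} and \eqref{e:bochner}. In particular, $\tilde C$ is not a coordinate axis.

We may therefore assume that $\tilde C$ is given by $(x,y)=(\tau^q,\tau^r)$, with $q\le r$ coprime. Then $a_0=qu$ and $a_0'=ru$. Put $\varepsilon=n/n'$. By \eqref{e:localize}, $a_1=\varepsilon qru$. Hence
$$
2h_1=(\varepsilon qr-n')u,\qquad 2c=q+r-\varepsilon qr+n' .
$$
Both $B^2xy$ and $B\tau^c$ are $\bmu_{n'}$-invariant, so $q+r\equiv2c \pmod{n'}$. It follows that $n'$ divides $\varepsilon qr$. Since $h_1>0$, we get $n'\le\varepsilon qr/2$, and so
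\begin{equation}\label{e:ineq}
2\le2c\le q+r-\varepsilon qr/2 .
\end{equation}

If $q=1$, then \eqref{e:ineq} forces $\varepsilon=1$, which is the excluded case. If $q\ge2$, then \eqref{e:ineq} gives $(q-2)(r-2)\le0$. So $q=2$, $r$ is odd and at least $3$, and equality holds throughout. Thus $\varepsilon=c=1$ and $n=n'=r$.

With $h_1=1$ we find $u=2/n$, $h_0=d/n$, $a_0=4/n$ and $a_0'=2$. The monomials $B^2x$ and $y$ are $\bmu_n$-invariant, which gives the description of $\OO(U_0)$. The three functions extend by Lemma \ref{l:extend}. On $\tilde C$ we have $\rho_0=(B\tau)^2$ and $b_0y=(B\tau)^n$, so these do not vanish at $z_1$. Finally, $b_0$ vanishes there because its weight $d$ differs from $nh_1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:circle}}
The monomials in $\OO(U_0)$ of degree $2$ and non-negative weight are $\rho_0$, $\mu$ and $\rho_0y$. The last is not in $A$, because $b_0\cdot\rho_0y$ does not vanish at $z_1$. By the symmetry $j$, the reductive Lie algebra $A_2$ is three-dimensional, with weights $2,0,-2$. So $A_2\simeq\mathfrak{sl}_2$.

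The functions $\rho_0$ and $b_0$ have maximal weight in $A_2$ and $A_n$. They are therefore the leading coefficients of covariants $\rho$ and $b$ of orders $2$ and $d$, in the notation of \S\ref{s:dihedral}. Comparing bidegrees, $\rho_1$ and $b_1$ are non-zero multiples of $\mu$ and $b_0y$. Put $s=b_1/b_0$ and $\zeta=\rho_1-s\rho_0$. Then $e(s)=1$, and the kernel of $e$ on $\OO(U_0)$ is $\C[b_0^{\pm1},\rho_0,\zeta]$.

The monomial $b_0^k\rho_0^i\zeta^l$ has bidegree $(kn+2i+2l,\ kd+2i)$. There is exactly one such monomial of bidegree $(2,-2)$, and exactly one of bidegree $(2n,2n)$. So there are constants $\kappa,\kappa'$ with
$$
\rho_2-2s\rho_1+s^2\rho_0=\kappa\,b_0^{-2}\rho_0^{d-1},\qquad b_0b_2-b_1^2=\kappa'\rho_0^{d-2}.
$$
These imply
$$
b_0(b_0\rho_2-2b_1\rho_1+b_2\rho_0)=(\kappa+\kappa')\rho_0^{d-1}.
$$
Evaluating at $z_1$ gives $\kappa+\kappa'=0$.

If $\kappa=0$, then $\zeta^2=\rho_1^2-\rho_0\rho_2$, so $\zeta\in A$ by normality. But $b_0\zeta=b_0\rho_1-b_1\rho_0$ does not vanish at $z_1$. Hence $\kappa\ne0$, and we rescale $b$ so that $\kappa'=1$. A covariant is determined by its leading coefficient, so \eqref{e:R} and \eqref{e:H} hold with $\ell=0$.

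By Lemmas \ref{l:chart} and \ref{l:weights}, $(\rho,b)$ maps $U_0=\{b_0\ne0\}$ isomorphically onto the chart $\{b_0\ne0\}$ of $\mathcal{U}_0$. By equivariance, it identifies the open set $\{b\ne0\}\subset S$ with $\mathcal{U}_0$. The closure of $\mathcal{U}_0$ in $S^2V\oplus S^dV$ contains only one more point, the origin, since $b=0$ forces $\rho=0$. So $\OO(\mathcal{U}_0)$ is finite over $\C[\rho_i,b_i]\subset A$. As $A$ is normal, $A=\OO(\mathcal{U}_0)$. Thus $(\rho,b)$ is finite on $S$, and $U=\mathcal{U}_0$. \qed

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{t:factorial}}
The flat case follows from \cite{Sc}, so assume that $U$ is not flat. By Lemma \ref{l:vanish}, the only negative degree in which $T^1$ can be non-zero is $-1$. If $T^1_{-1}=0$, apply Proposition \ref{p:nonneg}. Otherwise $-1\in\Cs$ acts non-trivially, so $A_2\ne0$ by Lemma \ref{l:star}. Then Theorem \ref{t:circle} and Proposition \ref{p:dihedral} apply. \qed

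\subsection{Crepant partial resolutions}
Let $D$ be a Weil divisor on the cone $S$ that is not $\Q$-Cartier. Such a divisor exists whenever $H^2(\Sigma,\Q)\ne0$, since $H^2(Z,\Q)$ is spanned by algebraic classes. By \cite{BCHM},
$$
S_D=\Proj\bigoplus_{k\ge0}\OO_S(kD)\longrightarrow S
$$
is a non-trivial small projective modification. The variety $S_D$ is symplectic and terminal, so its singularities are isolated \cite{Na1}.

\begin{lemma}\label{l:lift}
Every smoothing $\mathcal{S}$ of $S$ has a small projective modification $\mathcal{Y}\to\mathcal{S}$, an isomorphism away from $0$, whose central fibre is $S_D$.
\end{lemma}

\begin{proof}
The fivefold $\mathcal{S}$ has an isolated Gorenstein singularity. By inversion of adjunction, the pair $(\mathcal{S},S)$ is plt. Let $K$ be the link of $\mathcal{S}$. The complement $K\setminus\Sigma$ fibres over a circle, with fibre a Stein fourfold, so it has no homology above degree five. By duality, $H^2(K)\to H^2(\Sigma)$ is an isomorphism. Hence the class of $D$ extends to a divisor class $\mathcal{D}$ on $\mathcal{S}$.

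Put $\mathcal{Y}=\Proj\bigoplus_k\OO(k\mathcal{D})$. This is a small projective modification by \cite{BCHM}, in the analytic form of \cite{Fj}. Its central fibre $Y$ is an irreducible Cartier divisor, and $(\mathcal{Y},Y)$ is plt. So $Y$ is normal and crepant over $S$. Since $S$ is terminal, $Y\to S$ is small. The transform of $D$ is relatively ample on $Y$, so $Y=S_D$.
\end{proof}

\begin{proposition}\label{p:reduce}
Suppose that $S$ is smoothable, not $\Q$-factorial, and not isomorphic to $\Omin$. Then $S_D$ has a singular point that is smoothable and not isomorphic to $\Omin$. If $S$ satisfies $(*)$, so does this point.
\end{proposition}

\begin{proof}
By Lemma \ref{l:lift}, every singular point of $S_D$ is smoothable. If $S$ satisfies $(*)$, the algebraic action given by Lemma \ref{l:star} lifts to $S_D$. It fixes the singular points and has the same weight on the canonical sheaf, so these points satisfy $(*)$.

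By \cite[Theorem 1.1]{WW}, a small projective contraction of a smooth symplectic fourfold is locally $T^*\PP^2\to\Omin$. So $S_D$ is singular. Assume, for a contradiction, that all its singular points are isomorphic to $\Omin$, and let $p$ be one of them.

At each singular point choose one of the two small resolutions, and apply Lemma \ref{l:lift} there. We obtain a complex manifold $\tilde{\mathcal{Y}}$ of dimension five, with trivial canonical bundle, which is small and proper over $\mathcal{S}$. A rational curve in $\tilde{\mathcal{Y}}$ moves in a family of dimension at least $5-3=2$. All members of this family lie over $0\in\mathcal{S}$.

Let $F$ be an irreducible component through $p$ of the exceptional fibre of $S_D\to S$. It is covered by rational curves \cite{Km}. Let $\tilde F\subset\tilde{\mathcal{Y}}$ be its strict transform. A rational curve through a general point of $\tilde F$ can move only inside $\tilde F$, so $\tilde F$ is a surface.

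Let $G$ be the minimal resolution of the normalization of $\tilde F$. If $G\not\simeq\PP^2$, then $G$ has a $\PP^1$-fibration, say with general fibre $\Phi$. The image of $\Phi$ moves in a family of dimension at least two. A general member lifts to a free rational curve on $G$ of class $\Phi+E$, where $E$ is effective and exceptional over the normalization. By minimality $K_G\cdot E\ge0$, so this curve has anticanonical degree at most $2$. It therefore moves in a family of dimension at most one, a contradiction. Hence $\tilde F$ has normalization $\PP^2$, and $\tilde F\to F$ is finite.

This holds for both choices of small resolution at $p$. So, near $p$, the normalization of $F$ maps to both small resolutions. It therefore maps to the graph of the flop between them, which is the blow-up of $p$. The preimage of $p$ in the normalization of $F$ is then a Cartier divisor. But it is also finite and non-empty, which is impossible on a surface.
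\end{proof}

\subsection{Proof of Theorems \ref{t:main} and \ref{t:general}}
We use two facts about the normalized volume of a klt singularity. It increases strictly on passing to a point in the exceptional locus of a crepant birational morphism \cite[Corollary 2.11]{LX}. In a fixed dimension, its values are bounded above and accumulate only at zero \cite{XZ1}.

Let $S\not\simeq\Omin$ be smoothable. If $S$ is not $\Q$-factorial, replace it by the singular point given by Proposition \ref{p:reduce}, presented again as a hyperk\"ahler cone. The volume increases, so after finitely many steps we reach a smoothable $\Q$-factorial singularity $S'$. It satisfies $(*)$ if $S$ does. On the other hand, Theorem \ref{t:factorial} shows that $S'$ does not satisfy $(*)$.

This proves that (1) implies (3) in Theorem \ref{t:main}. Clearly (3) implies (1) and (2). A projective symplectic resolution is semismall \cite{Wi}, hence small in our situation, so (2) implies (3) by \cite[Theorem 1.1]{WW}.

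For Theorem \ref{t:general}, note that $S'$ is not flat, by \cite{Sc}. Its link is a rational homology sphere by Lemma \ref{l:vanish}. By Lemma \ref{l:star}, its automorphism group is finite and $-1\in\Sp(1)$ acts non-trivially. Finally, Propositions \ref{p:count} and \ref{p:nonneg} give $\chi(Z^{\free})>0$. Project $Z^{\free}$ to $\Sigma/\Sp(1)$, and consider the fibre over an orbit with stabilizer $\Gamma$. It is empty if $-1\in\Gamma$. It is $\Cs$ if $\Gamma$ is non-trivial of odd order, since $\Gamma$ is then cyclic. As $\chi(Z^{\free})\neq0$, some orbit has $\Gamma=\{1\}$. \qed

\section{Questions}

\subsection{} A positive answer to the following would remove $(*)$ from Theorem \ref{t:main}.

\begin{question}
Let $\Sigma$ be a $3$-Sasakian rational homology $7$-sphere with $\chi(Z^{\free})>0$. Must its automorphism group have positive dimension?
\end{question}

\subsection{} When $S$ has a two-dimensional symplectic leaf, a flat deformation need not lift to a crepant partial resolution. The argument of section six then does not apply.

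\begin{question}
Does every smoothable non-isolated symplectic singularity of dimension four admit a symplectic resolution?
\end{question}

\end{document}
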